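\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{A short proof of the strong uniform Artin-Rees property\\
in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of
Planas-Vilanova \cite{planas}.

\begin{mainthm}\label{one}
Let $M$ be a finitely generated module over a noetherian $J$-2 ring
$A$, for instance an excellent ring, and let $N$ be a submodule with
$\dim(M/N)\leq 1$. Then some integer $s\geq 1$ satisfies
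\begin{equation}\label{strong}
I^{n}M\cap N=I^{n-s}(I^{s}M\cap N)
\end{equation}
for every ideal $I$ of $A$ and every $n\geq s$.
\end{mainthm}

An integer $s\geq 0$ for which \eqref{strong} holds for all $I$ and
all $n\geq s$ will be called a {\em strong uniform number} for
$(N,M)$. The question of how the Artin-Rees exponent varies with $I$
goes back to Eisenbud and Hochster \cite{eh}. Duncan and O'Carroll
\cite{do} find one exponent for all maximal ideals of an excellent
ring, and O'Carroll \cite{ocarroll} finds one for all principal ideals
of a noetherian ring. Huneke \cite{huneke} obtains the weaker
inclusion $I^{n}M\cap N\subseteq I^{n-s}N$, uniformly in $I$, for
large classes of rings. Ma, McDonald, R.G. and Schwede
\cite[Corollary 5.6]{mmrs} extend it to all quasi-excellent rings of
finite dimension. The equality \eqref{strong} behaves differently: by
an example of Wang \cite{wang}, a strong uniform number need not exist
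when $\dim(M/N)=2$.

The original proof of Theorem \ref{one} develops a theory of effective
relations for graded modules and bounds the Artin-Rees exponent by a
relation type. The relation type is in turn bounded by reducing to
Cohen-Macaulay modules and $\fm$-primary ideals, enlarging the residue
field, and applying two results quoted from \cite{sally}: the bound on
numbers of generators by the multiplicity, and the Eakin-Sathaye
theorem. Striuli \cite{striuli} gives a simpler proof for local rings,
which is the closest work to this note that we know of. It makes
similar reductions and relies on the same two results, together with
Huneke's uniform Artin-Rees theorem. It then returns to the relation
type in order to pass from $\dim A=1$ to $\dim(M/N)=1$.

The proof below covers the general case and needs none of these
reductions or results. For a domain $D$, let $\delta(D)$ be the least
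length of the $D$-module $V/D$, where $V$ runs through the valuation
rings between $D$ and its field of fractions. Two short computations
give the following bound.

\begin{mainthm}\label{two}
Let $A$ be a noetherian ring and let $M=N_{0}\supset N_{1}\supset
\cdots \supset N_{r}=N$ be $A$-modules with $N_{i-1}/N_{i}\cong
A/\fp_{i}$, where $\fp_{i}$ is prime and $\delta(A/\fp_{i})<\infty$.
Then $\sum_{i=1}^{r}(\delta(A/\fp_{i})+1)$ is a strong uniform number
for $(N,M)$.
\end{mainthm}

Theorem \ref{one} follows because, for local domains of dimension at
most one, $\delta$ is zero in the regular case and finite in the
complete case. One localizes at each maximal ideal, and completes at
the finitely many singular ones. The bound on relation types, from
which Theorem \ref{one} is derived in \cite{planas}, now becomes a
consequence.

\begin{mainthm}\label{three}
Let $L$ be a finitely generated module of dimension at most one over a
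noetherian $J$-2 ring $A$. Then the relation types of the Rees modules
$\bigoplus_{n\geq 0}I^{n}L$ are bounded independently of the ideal $I$.
\end{mainthm}

Several steps have precedents. Cancelling a principal reduction which
is a nonzerodivisor is common to \cite[Lemma 6.3]{planas} and
\cite[Theorem 2.7]{striuli}. Striuli's proof also contains a two-step
form of our filtration argument, in which the last factor has finite
length. For the weak Artin-Rees property, the use of filtrations is
standard; see \cite{huneke} and \cite[Remark 3.2]{yao}. The increasing
chain of fractional ideals $I^{n}/x^{n}$ is classical \cite{lipman}.
Reduction numbers have been bounded by means of the integral closure
by D'Anna, Guerrieri and Heinzer and by Giral and Planas-Vilanova; see
\cite{gp}, where such bounds are applied to the Artin-Rees exponents
of ideals having a principal reduction. The use of $J$-2 to isolate
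finitely many maximal ideals is taken from \cite{planas}. The
simplification comes from proving a single bound for {\em all} pairs
whose quotient embeds in a given domain. Bounds of this kind add up
along a prime filtration, so nilpotents, embedded primes and multiple
branches need no separate treatment.

Section \ref{prelim} fixes the notation, and Theorem \ref{two} is
proved in Section \ref{sectwo}. Section \ref{complete} recalls, with
proof, the classical finiteness of $\delta$ for complete domains of
dimension one. Theorems \ref{one} and \ref{three} are deduced in
Section \ref{final}. Rings are commutative with identity, $A$ is
always noetherian, and $\ell$ denotes length.

\section{Preliminaries}\label{prelim}

Given $A$-modules $N\subseteq M$, induction on $n$ shows that $s$ is a
strong uniform number for $(N,M)$ if and only if
\begin{equation}\label{step}
I^{n+1}M\cap N=I(I^{n}M\cap N)
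\end{equation}
for all ideals $I$ and all $n\geq s$. Any larger integer is then a
strong uniform number too. In \eqref{step} the inclusion $\supseteq$
always holds.

A finitely generated $A$-module $L$ has a {\em prime filtration}, that
is, a finite filtration with factors $A/\fp_{i}$, where the $\fp_{i}$
are prime. They contain $\Ann(L)$, so $\dim A/\fp_{i}\leq \dim L$.

The ring $A$ is $J$-2 if every finitely generated $A$-algebra has open
regular locus. Excellent rings are $J$-2 by definition.

\begin{definition}
Let $D$ be a domain with field of fractions $K$. The {\em colength} of
$D$ is
\[
\delta(D)=\min\{\ell_{D}(V/D)\mid D\subseteq V\subseteq K,\ V
\text{ a valuation ring}\}\in\{0,1,2,\ldots,\infty\}.
\]
Fields are counted as valuation rings. Thus $\delta(D)=0$ if $D$ is a
regular local ring of dimension at most one.
\end{definition}

\section{Proof of Theorem 2}\label{sectwo}

\begin{proposition}\label{prime}
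Let $D=A/\fp$ be a domain with $\delta=\delta(D)<\infty$. Then
$\delta+1$ is a strong uniform number for every pair of $A$-modules
$N\subseteq M$ such that $M/N$ embeds in $D$.
\end{proposition}

\begin{proof}
The hypothesis gives $\fp M\subseteq N$, and shows that the elements
of $A\setminus\fp$ act injectively on $M/N$. We check \eqref{step} for
an ideal $I$ and an integer $n\geq\delta+1$. If $I\subseteq\fp$, both
sides are $I^{n+1}M$. Assume that $I\not\subseteq\fp$.

Let $V$ be a valuation ring with $\ell_{D}(V/D)=\delta$, as in the
definition. Its ideals are totally ordered, so a finite generating set
of $I$ contains an element $x$ with $IV=xV$. Then $x\notin\fp$, and
$W=x^{-1}ID$ is a $D$-submodule of $V$ containing $1$. Hence
\[
D=W^{0}\subseteq W\subseteq W^{2}\subseteq\cdots\subseteq V.
\]
As $V/D$ has length $\delta$, we have $W^{k+1}=W^{k}$ for some
$k\leq\delta$. Multiplying by $W^{n-1-k}$ gives $W^{n}=W^{n-1}$, that
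is, $I^{n}D=xI^{n-1}D$. Since $x\in I$, this means that
$I^{n}=xI^{n-1}+(I^{n}\cap\fp)$. Multiplying by $IM$, we obtain
\[
I^{n+1}M\subseteq xI^{n}M+I(I^{n}M\cap N).
\]
Now let $u\in I^{n+1}M\cap N$, and write $u=xv+w$ with $v\in I^{n}M$
and $w\in I(I^{n}M\cap N)$. Then $xv=u-w\in N$, so $v\in N$. Therefore
$u\in I(I^{n}M\cap N)$.
\end{proof}

\noindent{\bf Theorem 2.} {\em
Let $A$ be a noetherian ring and let $M=N_{0}\supset N_{1}\supset
\cdots \supset N_{r}=N$ be $A$-modules with $N_{i-1}/N_{i}\cong
A/\fp_{i}$, where $\fp_{i}$ is prime and $\delta(A/\fp_{i})<\infty$.
Then $\sum_{i=1}^{r}(\delta(A/\fp_{i})+1)$ is a strong uniform number
for $(N,M)$.}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put
$s=\sum_{i<r}(\delta(A/\fp_{i})+1)$ and $t=\delta(A/\fp_{r})+1$. Given
an ideal $I$, let $P=I^{s}M\cap N_{r-1}$. By induction,
$I^{n}M\cap N_{r-1}=I^{n-s}P$ for $n\geq s$. Intersecting with $N$
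gives
\begin{equation}\label{shift}
I^{n}M\cap N=I^{n-s}P\cap N\qquad(n\geq s).
\end{equation}
Although $P$ depends on $I$, the quotient $P/(P\cap N)$ always embeds
in $N_{r-1}/N\cong A/\fp_{r}$. So $t$ is a strong uniform number for
$(P\cap N,P)$, by Proposition \ref{prime}. For $n\geq s+t$, using
\eqref{shift} in the first and last steps, we get
\[
I^{n}M\cap N=I^{n-s}P\cap N=I^{n-s-t}(I^{t}P\cap N)
=I^{n-s-t}(I^{s+t}M\cap N).\qedhere
\]
\end{proof}

\begin{example}
The bound is attained for every $r\geq 1$. Let $k$ be a field,
$M=A=k[[X,Y]]$, $\fm=(X,Y)$, $f=Y^{2}-X^{3}$ and $N_{i}=f^{i}A$. Each
factor is $A/fA\cong k[[z^{2},z^{3}]]$, of colength $1$, so $2r$ is a
strong uniform number for $(N_{r},M)$. But $2r-1$ is not, because
$f^{r}$ lies in $\fm^{2r}\cap N_{r}$ and not in $\fm N_{r}$.
\end{example}

\section{Complete domains of dimension one have finite colength}
\label{complete}

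The integral closure of a complete noetherian local domain of
dimension one is a discrete valuation ring and a finitely generated
module (see \cite[Section 4.3]{sh}). This textbook fact contains the
next lemma. We include a direct proof, by the length count familiar
from the Krull-Akizuki theorem.

\begin{lemma}\label{finite}
If $(D,\fm)$ is a complete noetherian local domain with $\dim D\leq
1$, then $\delta(D)<\infty$.
\end{lemma}

\begin{proof}
We may assume that $\dim D=1$. Take $0\neq a\in\fm$, and a valuation
ring $V$ of the fraction field $K=D[1/a]$ which dominates $D$
\cite[Theorem 10.2]{matsumura}.

For a nonzero ideal $J$ of $D$ we have
\[
\ell(D/J)+\ell(J/aJ)=\ell(D/aJ)=\ell(D/aD)+\ell(aD/aJ).
\]
These lengths are finite and $aD/aJ\cong D/J$, so
$\ell(J/aJ)=\ell(D/aD)$. Every finitely generated $D$-submodule of $V$
is isomorphic to an ideal of $D$, so its image in $V/aV$ has length at
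most $\ell(D/aD)$. Hence $V/aV$, and with it $V/\fm V$, has finite
length.

If $0\neq v\in V$, then $1/v\in D[1/a]$ gives $a^{n}\in vD$ for some
$n$. As $a$ is not a unit of $V$, it follows that $v\notin a^{n+1}V$.
Since $aD$ contains a power of $\fm$, we get $\bigcap_{n}\fm^{n}V=0$.

Over a complete local ring, a separated module which is finitely
generated modulo $\fm$ is finitely generated
\cite[Theorem 8.4]{matsumura}. Thus $V/D$ is a finitely generated
torsion $D$-module, and so has finite length.
\end{proof}

\section{Final proofs}\label{final}

\noindent{\bf Theorem 1.} {\em
Let $M$ be a finitely generated module over a noetherian $J$-2 ring
$A$, and let $N$ be a submodule with $\dim(M/N)\leq 1$. Then $(N,M)$
has a strong uniform number $s\geq 1$.}

\begin{proof}
Take a prime filtration of $L=M/N$, with factors $D_{1},\ldots,D_{r}$.
Each $D_{i}$ is a domain of dimension at most one. Its singular locus
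is closed and misses the zero ideal, hence is finite. So there is a
finite set $\Sigma$ of maximal ideals $\fm$ of $A$ at which some
$(D_{i})_{\fm}$ is nonzero and not regular, and no others. To each
maximal ideal $\fm$ we attach a faithfully flat noetherian
$A_{\fm}$-algebra $B$.

If $\fm\notin\Sigma$, let $B=A_{\fm}$. The localized filtration has at
most $r$ nonzero factors, all of colength zero. By Theorem \ref{two},
$r$ is a strong uniform number for the pair of $B$-modules
$(N\otimes_{A}B,M\otimes_{A}B)$.

If $\fm\in\Sigma$, let $B$ be the completion of $A_{\fm}$. Completion
preserves dimension, so the factors of a prime filtration of the
$B$-module $L\otimes_{A}B$ are complete local domains of dimension at
most one. By Lemma \ref{finite} and Theorem \ref{two}, the pair
$(N\otimes_{A}B,M\otimes_{A}B)$ has a strong uniform number $s_{\fm}$.

Let $s$ be the largest of $1$, $r$ and the finitely many $s_{\fm}$.
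For an ideal $I$ of $A$ and $n\geq s$, put
\[
E=(I^{n+1}M\cap N)/I(I^{n}M\cap N).
\]
Flat base change commutes with finite intersections of submodules and
with multiplication by ideals. Hence \eqref{step}, applied over $B$ to
the ideal $IB$, gives $E\otimes_{A}B=0$. By faithful flatness,
$E_{\fm}=0$. This holds for every $\fm$, so $E=0$.
\end{proof}

\begin{remark}\label{depends}
The number $s$ was read off from prime filtrations of $L=M/N$ and of
its completions. These are the same over $A$ as over $A/\Ann(L)$. Thus
$s$ can be chosen to depend only on the ring $A/\Ann(L)$ and on $L$ as
a module over it.
\end{remark}

We end with the application to relation types. For
$I=(a_{1},\ldots,a_{d})$, let $Q=\bigoplus_{n}Q_{n}$ be the kernel of
the graded surjection $L[T_{1},\ldots,T_{d}]\rightarrow
\bigoplus_{n}I^{n}L$. Thus $Q_{n}$ consists of the forms of degree $n$
with coefficients in $L$ which vanish at $a=(a_{1},\ldots,a_{d})$. The
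{\em relation type} is the least $s\geq 1$ such that $Q$ is generated
in degrees at most $s$.

\bigskip

\noindent{\bf Theorem 3.} {\em
Let $L$ be a finitely generated module of dimension at most one over a
noetherian $J$-2 ring $A$. Then the relation types of the Rees modules
$\bigoplus_{n\geq 0}I^{n}L$ are bounded independently of the ideal
$I$.}

\begin{proof}
Over the $J$-2 ring $S=A[T_{1},\ldots,T_{d}]$, consider the ideal
$J=(T_{1},\ldots,T_{d})$ and the modules $M=L[T_{1},\ldots,T_{d}]$ and
$N=\{H\in M\mid H(a)=0\}$. Evaluation at $a$ identifies $M/N$ with $L$
and $S/\Ann_{S}(M/N)$ with $A/\Ann_{A}(L)$. By Theorem \ref{one} and
Remark \ref{depends}, $(N,M)$ has a strong uniform number $s\geq 1$
independent of $d$ and $a$. It remains to see that $s$ bounds the
relation type. This is an instance of the comparison made in
\cite[Theorem 2]{planas}, and we verify it directly.

Let $Z\subseteq Q$ be the $S$-submodule generated by the linear forms
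$(a_{i}T_{j}-a_{j}T_{i})l$, with $l\in L$. For $q\geq 1$, define an
$A$-linear map $\rho_{q}$ from $J^{q}M$ to the forms of degree $q$ by
\[
\rho_{q}(l\,T_{i_{1}}\cdots T_{i_{p}})=
a_{i_{q+1}}\cdots a_{i_{p}}\,l\,T_{i_{1}}\cdots T_{i_{q}}
\qquad(p\geq q,\ i_{1}\leq\cdots\leq i_{p}).
\]
It fixes the forms of degree $q$ and preserves the value at $a$.
Modulo $Z$, the right-hand side does not depend on the order of the
indices. Hence $\rho_{q+1}(T_{i}H)\equiv T_{i}\rho_{q}(H)$ modulo $Z$
for all $H\in J^{q}M$.

Let $n\geq s$ and $F\in Q_{n+1}$. By \eqref{step},
$F=\sum_{i}T_{i}H_{i}$ with $H_{i}\in J^{n}M\cap N$. Then
$F=\rho_{n+1}(F)\equiv\sum_{i}T_{i}\rho_{n}(H_{i})$ modulo $Z$, and
each $\rho_{n}(H_{i})$ lies in $Q_{n}$. Since $Z$ is generated in
degree one, $Q$ is generated in degrees at most $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{do} A.\,J. Duncan, L. O'Carroll, A full uniform Artin-Rees
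theorem, {\em J. Reine Angew. Math.} {\bf 394} (1989), 203--207.

\bibitem{eh} D. Eisenbud, M. Hochster, A Nullstellensatz with
nilpotents and Zariski's main lemma on holomorphic functions,
{\em J. Algebra} {\bf 58} (1979), 157--161.

\bibitem{gp} J.\,M. Giral, F. Planas-Vilanova, Integral degree of a
ring and reduction numbers, arXiv:0706.3381.

\bibitem{huneke} C. Huneke, Uniform bounds in noetherian rings,
{\em Invent. Math.} {\bf 107} (1992), 203--223.

\bibitem{lipman} J. Lipman, Stable ideals and Arf rings,
{\em Amer. J. Math.} {\bf 93} (1971), 649--685.

\bibitem{mmrs} L. Ma, P.\,M. McDonald, Rebecca R.G., K. Schwede, The
Brian\c{c}on-Skoda theorem for pseudo-rational and Du Bois
singularities and uniformity in excellent rings, arXiv:2510.11540.

\bibitem{matsumura} H. Matsumura, {\em Commutative Ring Theory},
Cambridge University Press, 1986.

\bibitem{ocarroll} L. O'Carroll, A note on Artin-Rees numbers,
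{\em Bull. London Math. Soc.} {\bf 23} (1991), 209--212.

\bibitem{planas} F. Planas-Vilanova, The strong uniform Artin-Rees
property in codimension one, {\em J. Reine Angew. Math.} {\bf 527}
(2000), 185--201. Numbering as in arXiv:math/9902106.

\bibitem{sally} J.\,D. Sally, {\em Numbers of Generators of Ideals in
Local Rings}, Marcel Dekker, 1978.

\bibitem{striuli} J. Striuli, Strong Artin-Rees property in rings of
dimension one and two, arXiv:math/0607177.

\bibitem{sh} I. Swanson, C. Huneke, {\em Integral Closure of Ideals,
Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336,
Cambridge University Press, 2006.

\bibitem{wang} H.-J. Wang, Some uniform properties of 2-dimensional
local rings, {\em J. Algebra} {\bf 188} (1997), 1--15.

\bibitem{yao} Y. Yao, Primary decomposition: compatibility,
independence and linear growth, arXiv:math/0209257.

\end{thebibliography}

\end{document}
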